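# A one-identity proof of the minimal coverage formula for the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald and Schneider showed that, for a large class of shapes, the minimal coverage probability of a confidence set centred at the Lasso is the smallest of $2^p$ Gaussian probabilities. We prove their theorem in full by completing the square once. Both inequalities are read off from the resulting identity, without auxiliary lemmas or the Lasso optimality conditions. The same argument gives the exact minimal coverage over sparse parameter vectors, a case their theory did not cover.

## 1. The theorem

Let $y=X\beta+\varepsilon$, where $X$ is a fixed $n\times p$ matrix of rank $p$ and $\varepsilon\sim N(0,\sigma^2I_n)$. For fixed $\lambda_1,\dots,\lambda_p\ge0$, the Lasso estimator $\hat\beta$ is the unique minimizer of
$$\|y-Xb\|^2+2\sum_j\lambda_j|b_j|.$$
Put
$$C=X'X/n,\qquad W=n^{-1/2}X'\varepsilon,\qquad \ell_j=n^{-1/2}\lambda_j,\qquad L=\operatorname{diag}(\ell_j),\qquad t=n^{1/2}\beta .$$
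Substituting $b=\beta+n^{-1/2}u$ shows that the scaled error $\hat u(t)=n^{1/2}(\hat\beta-\beta)$ is the unique minimizer of
$$Q_t(u)=u'Cu-2u'W+2\sum_j\ell_j|u_j+t_j| .$$
The confidence set $\hat\beta-n^{-1/2}M$ covers $\beta$ exactly when $\hat u(t)\in M$.

A set $M\subseteq\mathbb R^p$ satisfies **Condition A** of [1] if, for all $m\in M$ and $d\in\{-1,1\}^p$, it contains
$$A^d(m)=\{z:\ d_j(Cm)_j\le d_j(Cz)_j\ \text{ and }\ d_jz_j\le0\ \text{ for all }j\}.$$
For $d\in\{-1,1\}^p$, define
$$u^d=C^{-1}(W-Ld).$$
Since $W\sim N(0,\sigma^2C)$, we have $u^d\sim N(-C^{-1}Ld,\ \sigma^2C^{-1})$.

**Theorem 1** (Ewald and Schneider [1, Theorem 1]). *If the non-random set $M$ satisfies Condition A, then*
$$\inf_{t\in\mathbb R^p}P(\hat u(t)\in M)=\min_{d\in\{-1,1\}^p}P(u^d\in M).$$

## 2. Previous work and what is new

Pötscher and Schneider [2, Theorem 5(a)] proved the case $p=1$ from the explicit distribution of the estimator.

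The only proof for general $p$ that I know of is the original one [1, Appendix A.1]. The later extension to linear mixed models [3, Proposition 1] invokes the theorem rather than reproving it. The original proof has four parts:

1. Condition A is rewritten with a second family of sets (Lemma 15).
2. The distance between the Lasso and the least-squares estimator is bounded (Proposition 16).
3. The positive orthant is treated by a case analysis of directional derivatives of the nonsmooth objective, followed by a limiting argument that uses part 2 (Proposition 17).
4. The other orthants are reduced to this one by transforming the objective, the matrix, the noise and the set. The hypothesis is then checked again using part 1.

**What is new.** The proof in Section 3 replaces these four parts by one identity, (2) below. It writes $Q_t$ as the squared distance to $u^d$ plus a penalty that vanishes on a box around the origin and never increases when a coordinate is shrunk. These two properties of the penalty give the two inequalities. Parts 1, 2 and 4 disappear, and no nonsmooth function is differentiated.

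Section 4 uses the same argument to find the minimal coverage over sparse parameters. It also shows that Condition A is exactly what the pathwise comparison requires.

**Credit.** The plan of comparing $\hat u(t)$ with $u^d$ for each realization of the noise, and then letting the parameter grow, is from [1]. For $C=I$, the sum over $j$ of the inequalities (3) below appears in Oymak and Hassibi [4]. They derive it from monotonicity of subgradients and use it to show that the normalized risk of proximal denoising is largest in the small-noise limit. Coordinatewise product inequalities of a similar form appear for the adaptive Lasso in [5, Lemma 1]. None of these results is used here.

## 3. Proof of Theorem 1

If two reals satisfy $ab\le0$, then $\delta a\le0\le\delta b$ for some sign $\delta\in\{-1,1\}$. Applying this in each coordinate, Condition A gives
$$m\in M\ \text{ and }\ z_j\,\big(C(z-m)\big)_j\le0\ \text{ for all }j\quad\Longrightarrow\quad z\in M. \tag{1}$$

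Let $t\in\mathbb R^p$ and $d\in\{-1,1\}^p$ satisfy $d_jt_j=|t_j|$ for all $j$. Write $x_+=\max(x,0)$. Insert $|x|=d_jx+2(-d_jx)_+$ with $x=u_j+t_j$ into $Q_t$, and complete the square:
$$Q_t(u)=(u-u^d)'C(u-u^d)+R(u)+\text{const},\qquad R(u)=4\sum_j\ell_j\big(-d_ju_j-|t_j|\big)_+ . \tag{2}$$
Here "const" does not depend on $u$.

**Lower bound.** Given $t$, choose such a $d$ and let $z=\hat u(t)$. Multiply one coordinate $z_j$ by $1-h$, where $0<h<1$. This does not increase $R$, because the $j$th term of $R$ is zero on one side of the origin and nondecreasing in $|u_j|$ on the other. Since $z$ minimizes $Q_t$, the quadratic term in (2) cannot decrease:
$$-2h\,z_j\big(C(z-u^d)\big)_j+h^2z_j^2C_{jj}\ \ge\ 0 .$$
Dividing by $h$ and letting $h\to0$ gives
$$z_j\big(C(z-u^d)\big)_j\le0\qquad\text{for all }j. \tag{3}$$
By (1), $u^d\in M$ implies $\hat u(t)\in M$. Hence $P(\hat u(t)\in M)\ge P(u^d\in M)$.

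**Upper bound.** Given $d$, take $t=rd$ with $r>0$. If $\|u^d\|_\infty\le r$, both nonnegative terms in (2) vanish at $u^d$, so $\hat u(rd)=u^d$. Hence
$$P(\hat u(rd)\in M)\le P(u^d\in M)+P(\|u^d\|_\infty>r),$$
and the last term tends to $0$ as $r\to\infty$. $\qquad\blacksquare$

**Remarks on scope.**

- Normality serves only to identify the law of $u^d$. The formula holds for every error distribution, as noted in [1, Remark 1]. Some or all of the $\lambda_j$ may be zero.
- As in [1], the statement presumes that the events are measurable. The proof rests on inclusions of events, so it holds for arbitrary $M$ satisfying Condition A if $P$ is read as outer probability.
- The asymptotic version [1, Theorem 10] allows $t_j=\pm\infty$, with $|u_j+t_j|$ replaced by $\operatorname{sgn}(t_j)u_j$. Identity (2) still holds, with the $j$th term of $R$ equal to zero. So the same proof gives that theorem too.

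## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### 4.1 Sparse parameters

Ewald and Schneider [1, Section 5.2] study coverage over sparse parameters by simulation, and state that their theory gives no expression for its minimum. The argument above gives one.

For $s\in\{-1,0,1\}^p$, let
$$T_s=\{t\in\mathbb R^p:\ s_jt_j=|t_j|\ \text{ for all }j\}.$$
This is the closure of the set of vectors with sign pattern $s$. In particular, $t_j=0$ whenever $s_j=0$. Let $u^s$ be the unique minimizer of the strictly convex, coercive function
$$Q^s(u)=u'Cu-2u'W+2\sum_{j:\,s_j\ne0}\ell_js_ju_j+2\sum_{j:\,s_j=0}\ell_j|u_j| .$$
When $s$ has no zero entry, this agrees with the earlier definition. The function $Q^s$ has the form of the limiting objective of Knight and Fu [6]. The next theorem shows that its minimizer describes the exact worst case in finite samples. Write $\|t\|_0$ for the number of nonzero entries of $t$.

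**Theorem 2.** *If the non-random set $M$ satisfies Condition A, then for every $s\in\{-1,0,1\}^p$,*
$$\inf_{t\in T_s}P(\hat u(t)\in M)=P(u^s\in M).$$
*Consequently, for $k=0,\dots,p$,*
$$\inf_{\|t\|_0\le k}P(\hat u(t)\in M)=\min_{s\in\{-1,0,1\}^p,\ \|s\|_0=k}P(u^s\in M).$$

*Proof.* Let $t\in T_s$. Rewriting $|u_j+t_j|$ as before for those $j$ with $s_j\neq0$ gives
$$Q_t=Q^s+R+\text{const},\qquad R(u)=4\sum_{j:\,s_j\ne0}\ell_j\big(-s_ju_j-|t_j|\big)_+ . \tag{4}$$
If $t=rs$ and $\|u^s\|_\infty\le r$, then $u^s$ minimizes both $Q^s$ and $R$, so $\hat u(rs)=u^s$. Letting $r\to\infty$ gives the upper bound.

For the lower bound, put $g=W-Cu^s$. The one-sided derivatives of $Q^s$ at $u^s$ in both directions along each coordinate axis are nonnegative. This gives $g_j=\ell_js_j$ when $s_j\ne0$, and $|g_j|\le\ell_j$ when $s_j=0$. Substituting $W=Cu^s+g$ into (4) yields
$$Q_t(u)=(u-u^s)'C(u-u^s)+R(u)+2\sum_{j:\,s_j=0}\big(\ell_j|u_j|-g_ju_j\big)+\text{const}.$$
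Each term of the last sum is nonnegative and positively homogeneous. So, like $R$, it does not increase when a coordinate is multiplied by $1-h$. The argument for (3) therefore applies with $u^s$ in place of $u^d$. By (1), $u^s\in M$ implies $\hat u(t)\in M$, which is the lower bound.

The second formula follows because $\{t:\|t\|_0\le k\}$ is the union of the sets $T_s$ with $\|s\|_0=k$. $\qquad\blacksquare$

The vector $u^s$ is in general not Gaussian, but its law does not involve $\beta$. It is explicit in the case $p=2$, $k=1$ discussed in [1]. For $s=(s_1,0)$ with $s_1=\pm1$, put
$$a=W_1-\ell_1s_1,\qquad v=W_2-C_{12}\,a/C_{11}.$$
Minimizing first over $u_1$ and then over $u_2$ gives
$$u^s_2=\frac{\operatorname{sgn}(v)\,(|v|-\ell_2)_+}{C_{22}-C_{12}^2/C_{11}},\qquad u^s_1=\frac{a-C_{12}u^s_2}{C_{11}} .$$
The case $s=(0,s_2)$ is symmetric.

### 4.2 The pathwise comparison needs Condition A

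**Proposition 3.** *Fix a positive definite $C$ and a set $M$. The implication*
$$u^d\in M\ \Longrightarrow\ \hat u(t)\in M$$
*holds for all $W\in\mathbb R^p$, $\ell\in[0,\infty)^p$, $d\in\{-1,1\}^p$ and $t\in T_d$ if and only if $M$ satisfies Condition A.*

*Proof.* Sufficiency was shown in Section 3. For necessity, let $m\in M$ and $z\in A^d(m)$. Choose
$$W=Cz,\qquad t=-z,\qquad \ell_j=d_j\big(C(z-m)\big)_j .$$
By the definition of $A^d(m)$, we have $t\in T_d$ and $\ell_j\ge0$. Since $Ld=C(z-m)$, we get $u^d=m$. Also
$$Q_t(u)=(u-z)'C(u-z)+2\sum_j\ell_j|u_j-z_j|+\text{const},$$
so $\hat u(t)=z$. The implication now gives $z\in M$. $\qquad\blacksquare$

This concerns the pathwise implication only. It does not assert that Condition A is necessary for the equality of probabilities in Theorem 1.
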